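# Reversal of the corner and edge thresholds in two-dimensional quadratic photonic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare analytically the threshold powers of two-color solitons at the corner, at the edge, and in the bulk of a square quadratic lattice. For uncoupled second harmonics, we prove that the corner soliton needs less power than the edge soliton at every mismatch $\beta\le0$, and more power at every $\beta\ge10$. For any second-harmonic coupling $c$, we obtain the thresholds at large mismatch and show that the corner and the edge exchange order at $c\beta^2\approx27.97$.

---

Light can be self-trapped at the corners and edges of a two-dimensional waveguide array [1–3], and such modes have been observed [4,5]. In the Kerr lattice, numerical continuation gives the corner mode the lowest threshold [1,2]. A Green function analysis shows the same trend for a single nonlinear impurity [6]. The rigorous theory concerns the ground-state threshold of the unbounded lattice [7] and modes near the anti-continuum limit [8], whose power was recently expanded in terms of coordination numbers [9].

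Quadratic surface solitons were observed in one-dimensional arrays and modeled with uncoupled second harmonics [10], and a more general theory followed [11]. Molina and Kivshar [12] computed two-color corner and edge modes of a finite square array for coupling ratios $0.5$ and $0$. They found the corner threshold to be the lower one for almost all of the mismatches examined. Later work treated interfaces [13] and topological lattices [14]. To our knowledge, this ordering has not been proved in any parameter range, and its exceptions have not been identified.

In this Letter, we prove the ordering of Ref. [12] in an unbounded range of parameters, show that it is reversed in another, and find the asymptotic boundary of the reversal. Our lower bounds hold for all in-phase solitons peaked at the given site. Our upper bounds come from orbitally stable solitons.

We use the model of Ref. [12], with $C_u$ as the unit of the propagation constants and $c=C_v/C_u\ge0$. For the fundamental-frequency (FF) field $\phi=\sqrt2\gamma u$ and the second-harmonic (SH) field $W=2\gamma ve^{i\beta z}$, it reads

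$$i\phi_z+A\phi+\phi^*W=0,\qquad iW_z+(\beta+cA)W+\phi^2=0. \tag{1}$$

Here $A$ sums over the nearest neighbors present in the lattice. The conserved power $P=\|\phi\|^2+\|W\|^2$ is $2\gamma^2$ times that of Ref. [12]. Stationary modes $(\phi e^{i\lambda z},We^{2i\lambda z})$ obey

$$(\lambda-A)\phi=W\phi,\qquad(\mu-cA)W=\phi^2,\qquad\mu=2\lambda-\beta. \tag{2}$$

A *soliton at the site* $o$ is a positive $\ell^2$ solution of Eq. (2) whose FF field is largest at $o$. Let $P_{\min}$ be the infimum of $P$ over these solitons, and $P_{\rm st}\ge P_{\min}$ the infimum over the orbitally stable ones. The corner of a quadrant, an edge site of a half-plane, and a bulk site have $k=2,3,4$ neighbors, respectively. We prove three results.

**(I)** Let $o$ have $k\ge1$ neighbors in any connected part of the square lattice, finite or infinite. As $\beta\to+\infty$, uniformly for $c$ in bounded sets, both $P_{\min}$ and $P_{\rm st}$ equal

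$$\frac{\beta^2}{4}-2k+3k^{1/3}\xi+o(1+\xi),\qquad\xi=\Big(\frac{c\beta^2}{4}\Big)^{2/3}. \tag{3}$$

**(II)** For $c=0$ and every $\beta\ge10$,

$$P_{\rm st}^{\rm edge}<\beta^2/4-6,\qquad P_{\min}^{\rm corner}\ge\beta^2/4-5.98 .$$

**(III)** There is $\varepsilon_1>0$ such that, for every $\beta\le0$ and $0\le c\le\varepsilon_1(8-\beta)$,

$$P_{\rm st}^{\rm corner}\le55.5+5|\beta|,\qquad P_{\min}^{\rm edge}\ge55.7+5.03|\beta| .$$

We will often use the standard maximum principle. Suppose $y\ge0$ is positive on a set $D$ and satisfies $(\lambda-A-V)y\ge\sigma y$ there, with $V$ bounded. Then $\lambda-A-V\ge\sigma$ on $\ell^2(D)$, and for $\sigma>0$ the inverse has non-negative entries. Taking $y=\phi$ gives $\lambda-A-W\ge0$, so $\lambda\ge4$ in the quadrant and the half-plane. Equation (2) also gives $\mu>0$.

Let $|x|$ be the lattice distance from $o$, let $j$ label the neighbors of $o$, and let a prime denote restriction to the sites other than $o$. We put $g=\phi/\phi(o)$, $w=W(o)$, and $s=\sum_jg_j$. Then

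$$w=\lambda-s,\qquad1/\lambda\le g_j\le1. \tag{4}$$

To reach the anti-continuum limit, set $\alpha=1/\lambda$, $\varepsilon=c/\mu$, $\phi=\sqrt{\lambda\mu}\,\chi$, and $W=\lambda\omega$. Then

$$(1-\alpha A)\chi=\omega\chi,\qquad(1-\varepsilon A)\omega=\chi^2,\qquad P=\mu N+M, \tag{5}$$

with $N=\lambda\|\chi\|^2$ and $M=\|W\|^2$. For $c=0$, the field $\psi=\sqrt\lambda\,\chi$ solves the cubic equation $(\lambda-A)\psi=\psi^3$, and

$$W=wg^2,\qquad N=w\|g\|^2,\qquad M=w^2\textstyle\sum g^4 .$$

For $\alpha,\varepsilon<1/4$, we call a solution *regular* if

$$L=1-\alpha A-\omega-2\chi(1-\varepsilon A)^{-1}\chi$$

is positive definite on the functions vanishing at $o$. Since $\langle\chi,L\chi\rangle<0$, the operator $L$ is then invertible and has exactly one negative eigenvalue. By the implicit function theorem, a regular solution continues uniquely and analytically in $(\alpha,\varepsilon)$. The maximum principle keeps it positive for $\alpha>0$. The one-site solution at $\alpha=\varepsilon=0$ is regular, so it generates solitons at $o$ for all small $\alpha$ and $\varepsilon$, as in Ref. [8].

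Regular families bound the stable threshold. If, for fixed $\beta$ and $c$, such a family exists for all $\lambda\ge\lambda_0$, then

$$P_{\rm st}\le P(\lambda_0). \tag{6}$$

To see this, take the second variation of $H+\lambda P$, where $H$ is the Hamiltonian, and eliminate the SH perturbation by completing the square. The real and imaginary FF perturbations are then governed by

$$L_\pm=\lambda-A\mp W-2\phi R\phi,\qquad R=(\mu-cA)^{-1}.$$

Here $L_+=\lambda L$. Since $R$ has non-negative entries and $R\phi^2=W$, the Schur test gives $\phi R\phi\le W$. Hence $L_-\ge\lambda-A-W\ge0$, its kernel is spanned by $\phi$, and its essential spectrum is positive.

The Hessian therefore has one negative eigenvalue, a kernel generated by the phase symmetry, and a spectral gap above zero. Under these conditions, $dP/d\lambda>0$ implies orbital stability [15]. Now $P(\lambda)$ is analytic and tends to infinity. Its slope is thus positive just to the right of the last point where $P=P(\lambda_0)$, which proves Eq. (6).

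We first derive result (I). Its upper bound suggests that only solitons with $P\le\beta^2/4+O(\beta^{4/3})$ matter, and for the lower bound we may assume this. Since $\lambda>\beta/2$ and $w\ge\lambda-k$, it follows that $\mu=O(\beta^{1/3})$ and $\|W'\|=O(\beta^{2/3})$. The FF equation at the maximum of $g'$ then gives $\max g'\le(1+o(1))/\lambda$, so that

$$w^2\ge\lambda^2-2k-o(1).$$

The SH equation gives $W_j\ge\varepsilon w$, whence $\varepsilon=o(1)$. It also gives $\phi(o)^2=\mu w-c\sum_jW_j=(1-o(1))\mu\lambda$. Keeping only $\phi(o)^2+w^2+\sum_jW_j^2$ in the power, we find

$$P\ge\frac{\beta^2}4-2k-o(1)+(1-o(1))\Big(\beta\mu+\frac{k\beta^2c^2}{4\mu^2}\Big). \tag{7}$$

The last bracket has its minimum $3k^{1/3}\xi$ at $\mu=(k\beta c^2/2)^{1/3}$.

For the upper bound, choose this $\mu$, or $\mu=\beta^{-2}$ if $c=0$. Then $\alpha,\varepsilon\to0$, and both decrease further as $\lambda$ grows. The family emerging from the anti-continuum limit therefore satisfies Eq. (6). On it $\|W'\|=o(\lambda)$, and inverting Eq. (2) away from $o$ gives

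$$\|g'\|\le\frac{(1+o(1))\sqrt k}{\lambda},\qquad\|W'\|\le\frac{\varepsilon\lambda\sqrt k+\lambda\|g'\|^2}{1-4\varepsilon}.$$

Together with $\phi(o)^2\le\mu\lambda$ and $w\le\lambda-k/\lambda$, this yields the reverse of Eq. (7) at the chosen $\mu$. Result (I) follows.

Equation (3) contains two competing effects. Each neighbor lowers the required SH peak, but it also draws SH power away from that peak. Sites with $k$ and $l$ neighbors exchange order at

$$c\beta^2=4\Big[\tfrac23\big(k^{2/3}+(kl)^{1/3}+l^{2/3}\big)\Big]^{3/2}.$$

At large mismatch, and away from these crossings, the thresholds are ordered as follows.

| $c\beta^2$ | Order of thresholds |
|---|---|
| below $27.97$ | bulk < edge < corner |
| $27.97$ to $32.86$ | bulk < corner < edge |
| $32.86$ to $39.37$ | corner < bulk < edge |
| above $39.37$ | corner < edge < bulk |

Next, we set $c=0$ and continue the surface modes to finite $\lambda$. We use barriers $\bar g\in\ell^2$ with $\bar g(o)=1$ and

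$$(\lambda-\bar W-\sigma)\bar g\ge A\bar g\quad\text{away from }o, \tag{8}$$

for some fixed $\sigma>0$.

At the edge, for $\lambda\ge5$, take $\bar g=0.4\,(0.55)^{|x|-1}$ and $\bar W=\lambda\bar g^2$. At $|x|=1$, Eq. (8) follows from $1.68>1+3(0.22)$. At $|x|\ge2$, it follows from $4.758>2/0.55+2(0.55)$.

At the corner $o=(0,0)$, for $\lambda\ge4.25$, take $\bar W=(\lambda-0.72)\bar g^2$. The barrier is symmetric in $(n,m)$ and has these values:

| $(n,m)$ | (1,0) | (1,1) | (2,0) | (2,1) | (3,0) | (2,2) | (3,1) | (4,0) | (3,2) | (4,1) | (5,0) |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\bar g$ | .3600 | .2373 | .1264 | .1201 | .0494 | .0800 | .0595 | .0232 | .0489 | .0334 | .0153 |

For $l=n+m\ge6$, we set

$$\bar g=0.1722\,(0.71)^{l-5}\frac{(n+1)(m+1)}{(l+1)(l+2)}. \tag{9}$$

Since $\lambda-\bar W$ increases with $\lambda$, it suffices to check Eq. (8) at $\lambda=4.25$. At the eleven tabulated sites it holds by substitution. At $l=5$, expression (9) exceeds the tabulated values. Using this and $(n+1)(m+1)\le(l+2)^2/4$, for $l\ge6$ we obtain

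$$A\bar g\le(1.42+2/0.71)\bar g<4.237\,\bar g,\qquad\lambda-\bar W>4.245 .$$

Suppose now that $W\le\bar W+\sigma/2$ away from $o$, as is true for large $\lambda$. The maximum principle gives $g\le\bar g$, and this improves the hypothesis to $W\le\bar W$. At the edge the improvement follows from $w\le\lambda$. At the corner the family is symmetric, so $g_j=0.36\zeta$ with $\zeta\le1$. The maximum principle on $|x|\ge2$ then gives $g'\le\zeta\bar g$, and therefore

$$W'\le(\lambda-0.72\zeta)\zeta^2\bar g^2\le\bar W.$$

All these solutions are regular, because $(\lambda-A-3\bar W)y\ge\sigma y$ away from $o$ for a suitable $y$ with $y(o)=0$ and small $\sigma$. At the edge, take $y=(5/6)^{|x|}$. At the corner, take $y=3/4$ at the two neighbors and $y=1$ elsewhere. The range of continuation is thus open, and it is closed by dominated convergence, since $g\le\bar g$. The regular edge family therefore exists for all $\lambda\ge5$, and the regular corner family for all $\lambda\ge4.25$.

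The corner barrier also bounds the power. The sites with $1\le l\le5$ contribute less than $0.4033$ to $\|\bar g'\|^2$. The remaining ones contribute at most

$$\frac{0.1722^2}{30}\sum_{l\ge6}(l+4.5)(0.71)^{2l-10}<0.0116 .$$

Also $\sum'\bar g^4<0.038$. At $\lambda=4.25$ we thus have

$$N\le(4.25-0.72\zeta)(1+0.415\zeta^2),\qquad M\le1.038\,(4.25-0.72\zeta)^2,$$

with $0.65\le\zeta\le1$ by Eq. (4). Put $F=2\lambda N+M$. The resulting bounds on $N$ and $F$ both increase with $\zeta$, so this corner soliton has

$$N\le4.995,\qquad F\le55.4. \tag{10}$$

We now prove result (II). Summing the cubic equation over the neighbors of $o$ gives

$$\lambda s=k+X+w\sum_jg_j^3,\qquad X=\sum_{|x|=2}\nu_xg(x), \tag{11}$$

where $\nu_x$ is the number of common neighbors of $x$ and $o$. These weights are $(1,2,1)$ at the corner and $(1,2,1,2,1)$ at the edge. We set $\nu_x=0$ for $|x|>2$.

For any corner soliton, substituting Eq. (11) into $w^2=(\lambda-s)^2$ gives the identity

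$$M=\lambda^2-4+2g_1g_2+\sum_jg_j^2(wg_j-1)^2+\sum_{|x|\ge2}(w^2g^4-2\nu g).$$

Minimizing the last sum term by term, we get

$$M\ge\lambda^2-4+2g_1g_2-5.382\,w^{-2/3}.$$

Let $\lambda\ge5$, so that $w\ge3$. If $w\ge4.5$, this gives $M\ge\lambda^2-5.98$ at once. If $3\le w\le4.5$, Eq. (4) gives

$$2g_1g_2\ge2(s-1/\lambda)/\lambda\ge1.92-0.4w.$$

The convex function $5.382w^{-2/3}+0.4w-1.92$ is below $1.87$ at both ends of this interval, so the same bound on $M$ holds. Since $\lambda>\beta/2\ge5$, every corner soliton has $P>\beta^2/4-5.98$.

For any edge soliton, $\|g\|^2\ge1+s^2/3$ implies

$$N\ge\lambda+\tfrac s3(\lambda s-3-s^2). \tag{12}$$

The equations at $|x|=2$ give $X\ge3s/\lambda$, and convexity gives $\sum_jg_j^3\ge s^3/9$. On the regular family $s\le1.2$, so $w\ge0.76\lambda$. Equations (11) and (12) then yield

$$N-\lambda\ge s^2\Big(\frac1\lambda+\frac{ws^2}{27}-\frac s3\Big)\ge s^2\Big(\frac1\lambda-\frac3{4w}\Big)>0 .$$

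Along the family $dM/d\lambda=2N$, a known identity (see, e.g., Ref. [9]). Moreover $M-\lambda^2\to-6$ as $\lambda\to\infty$, because $\lambda s\to3$ and $\|W'\|\to0$. Hence $M<\lambda^2-6$ for all $\lambda\ge5$. Letting $\lambda_0\downarrow\beta/2$ in Eq. (6) gives $P_{\rm st}^{\rm edge}\le M(\beta/2)<\beta^2/4-6$, which completes result (II).

For result (III), we show that *every* edge soliton of the cubic equation has

$$N\ge5.04,\qquad F\ge55.8. \tag{13}$$

Two ranges are elementary. If $\lambda\ge5.22$, the bracket in Eq. (12) is at least $-9/\lambda^2$, and it is positive for $s\ge1$. Thus $N\ge\lambda-3/\lambda^2>5.1$ and $F\ge2\lambda N+(\lambda-3)^2>58$.

If $s=5/2+r$ with $0\le r\le1/2$, then $g_j\ge1/2$ and $w\ge3/2-r$. Equation (11) gives

$$X=s^2-3+w\sum_jg_j(1-g_j^2)\ge s^2-3+\tfrac34w(3-s)\ge3.8125+3.5r+1.75r^2 .$$

Therefore $\|g\|^2\ge1+s^2/3+X^2/11\ge4.4+4r+2.5r^2$, and $N\ge6.6$. Also $M\ge w^2(1+s^4/27)\ge3.5$, so $F\ge56.3$.

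In the remaining range we compare $g$ with the Green function $G=(\lambda-A)^{-1}\delta_o$ of the half-plane, the basic object of the impurity problem [6]. Let $C_r$ be the Catalan numbers. By the reflection principle, the number of walks of length $2r-1$ from $o$ is $(r+1)C_r^2/2$ to a side neighbor and $rC_r^2$ to the inner neighbor.

Put $\kappa=4/\lambda=\sin\theta$. Let $\bar K=2K(\kappa)/\pi$ and $\bar E=2E(\kappa)/\pi$ be the normalized complete elliptic integrals, and let $J=\bar E-(1-\kappa^2)\bar K$. Summing the walks gives

$$G_o=\frac{1-\bar E}{\kappa},\qquad\partial_\lambda G_o=\frac{1-\bar K}{4},\qquad\partial_\lambda^2G_o=\frac{J}{4\lambda(1-\kappa^2)},$$

$$G_{\rm side}=\frac{J}{\kappa^2}-\frac12,\qquad\partial_\lambda G_{\rm side}=\frac{1+2G_{\rm side}-\bar K}{\lambda}. \tag{14}$$

At a reference value $\lambda_*>4$, define $f=G/G_o$, $h=-\partial_\lambda f$, and

$$w_*=1/G_o,\qquad s_*=\lambda_*-w_*,\qquad n_*=\|f\|^2=\partial_\lambda w_*,$$

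$$m_*=-\partial_\lambda n_*=2\langle h,f\rangle,\qquad p=f_{\rm side},\qquad\delta=h_{\rm side}/p .$$

The ratio $2r/(r+1)$ of the walk counts is at least one and increases with $r$. Hence $f_{\rm inner}/f_{\rm side}$ is at least one and decreases with $\lambda$. It follows that $f_j\ge p$ and $h_j\ge\delta f_j$ at all three neighbors. Since $(\lambda_*-A)h=f$ away from $o$, the maximum principle extends this to $h'\ge\delta f'$. In particular, $m_*\ge2\delta(n_*-1)$.

Consider a soliton with $\lambda=\lambda_*-\eta$ and $\eta\ge0$. The difference $d=g-f$ vanishes at $o$ and solves $(\lambda_*-A)d=(\eta+W)g$ elsewhere, so $d\ge0$. Put $\tau=\sum'f(\eta d+Wg)$ and $t=s-s_*$. Pairing the equation with $f$ and with $h$ gives

$$t=(n_*-1)\eta+\tau,\qquad\langle f,d\rangle\ge\tfrac12m_*\eta+\delta\tau .$$

Since $\|d\|^2\ge t^2/3$ and $\sum_jg_j^3\ge s^3/9$, we obtain

$$w=w_*-n_*\eta-\tau,\qquad\|g\|^2\ge n_*+m_*\eta+2\delta\tau+t^2/3,\qquad\tau\ge p\,ws^3/9. \tag{15}$$

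The table below evaluates Eq. (14) at standard modular angles [16]. Each row covers $\lambda_-\le\lambda\le\lambda_*$, where $\lambda_-$ is the next row's $\lambda_*$, or $4$ for the last row. The last two columns are rounded down, with margins larger than the rounding errors of the other entries.

| $\theta$ | $\lambda_*$ | $w_*$ | $n_*$ | $m_*$ | $p$ | $\delta$ | $\tau_*$ | $N\ge$ | $F\ge$ |
|---|---|---|---|---|---|---|---|---|---|
| 50° | 5.2216 | 4.5363 | 1.1947 | 0.1385 | .2210 | .2664 | .038 | 5.16 | 67 |
| 55° | 4.8831 | 4.1226 | 1.2549 | 0.2283 | .2436 | .3098 | .055 | 5.04 | 60 |
| 60° | 4.6188 | 3.7815 | 1.3330 | 0.3845 | .2660 | .3621 | .081 | 5.09 | 58.4 |
| 63° | 4.4893 | 3.6053 | 1.3917 | 0.5357 | .2794 | .3993 | .100 | 5.14 | 56.6 |
| 66° | 4.3785 | 3.4474 | 1.4624 | 0.7617 | .2927 | .4428 | .124 | 5.24 | 56.2 |
| 68° | 4.3141 | 3.3515 | 1.5179 | 0.9777 | .3015 | .4762 | .142 | 5.32 | 55.8 |
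| 70° | 4.2567 | 3.2626 | 1.5819 | 1.274 | .3102 | .5141 | .162 | 5.44 | 55.9 |
| 72° | 4.2058 | 3.1803 | 1.6565 | 1.693 | .3188 | .5577 | .183 | 5.60 | 56.4 |
| 75° | 4.1411 | 3.0690 | 1.7947 | 2.716 | .3313 | .6374 | .210 | 5.93 | 58.1 |
| 80° | 4.0617 | 2.9150 | 2.1402 | 7.292 | .3508 | .8348 | .250 | 6.86 | 63 |

The function $(\lambda_--s)s^3$ increases for $s\le3$, so Eq. (15) implies

$$\tau\ge\Phi(\tau)=\tfrac p9(\lambda_--s_*-\tau)(s_*+\tau)^3.$$

In each row $\Phi(\tau_*)\ge\tau_*$, and the slope of $\Phi$ is less than one on $[0,\tau_*]$. Hence $\tau\ge\tau_*$. With $Y=1+(s_*+\tau_*)^4/27$, we conclude that

$$N\ge\tilde N=w\,(n_*+m_*\eta+2\delta\tau+t^2/3),\qquad F\ge\tilde F=2\lambda\tilde N+Yw^2 .$$

For fixed $\eta$, both $\tilde N$ and $\tilde F$ are cubics in $\tau$ with negative leading coefficients. Their slopes at $\tau=\tau_*$ are positive, because there, in every row,

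$$2\delta w-(n_*+m_*\eta+2\delta\tau_*)>0.9>Yw/\lambda .$$

It suffices to check the left inequality at $\lambda_-$ and the right one at $\lambda_*$. The minima over $\tau\ge\tau_*$, $s\le5/2$ are therefore attained at $s=5/2$ or at $\tau=\tau_*$.

At $s=5/2$, we have $t=5/2-s_*$ and

$$\tilde N\ge(\lambda_--5/2)(n_*+2\delta t+t^2/3).$$

This exceeds $6.6$ in every row and $7.5$ in the last, so $\tilde F>56$.

At $\tau=\tau_*$, we replace $t^2$ by the smaller $\tau_*^2$. Both bounds then become products of positive concave functions of $\eta$, and they are smallest at $\lambda_*$ or at $\lambda_-$. The smaller endpoint values form the last two columns of the table. This proves Eq. (13).

For $\beta\le0$ we have $P=|\beta|N+F$. Equations (6), (10), and (13) thus prove result (III) for $c=0$. For $c>0$, note that $\mu\ge8-\beta$, so the hypothesis of (III) gives $\varepsilon\le\varepsilon_1$ for every corner or edge soliton. The regular corner family persists for small $\varepsilon$, uniformly on the compact interval $0\le\alpha\le1/4.25$. At its endpoint $N\le5$ and $F\le55.5$ by continuity, and Eq. (6) gives the corner bound.

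For the edge bound, suppose that a sequence of edge solitons with $\varepsilon\to0$ has $N<5.03$ or $F<55.7$. In either case $\|\psi\|^2=N\le7$. Hence $W=(1-\varepsilon A)^{-1}\psi^2$ is bounded, $W-\psi^2\to0$ uniformly, and $\lambda\le w+3$ is bounded. A subsequence converges pointwise to a solution of the cubic equation that is peaked at $o$ and has $w\ge1$. By Fatou's lemma this edge soliton violates Eq. (13), a contradiction. This completes result (III).

In conclusion, we have shown that the order of the corner and edge thresholds depends on the mismatch. For uncoupled second harmonics, the corner is favored for all $\beta\le0$ and the edge for all $\beta\ge10$. For each fixed $c>0$, results (I) and (III) confine the exceptions to the ordering of Ref. [12] to a bounded set of mismatches. This set is non-empty for small $c$, and its upper end is asymptotic to $5.288\ldots/\sqrt c$ as $c\to0$. We have not located the crossing inside $0<\beta<10$ for $c=0$ or computed $\varepsilon_1$, so for $c=0.5$ the ordering is proved only at large $|\beta|$.
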